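\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cS}{\check{\Sigma}}
\newcommand{\cX}{\check{X}}
\newcommand{\cT}{\check{T}}
\newcommand{\cw}{\check{w}}
\newcommand{\cx}{\check{x}}
\newcommand{\LX}{\mathcal{L}\check{X}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\lc}{\mathrm{lc}}
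\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\Bx}{\mathrm{Box}}

\title[Clarke duality with coefficients in a line bundle]{Irregular Hodge numbers of Clarke mirror pairs with coefficients in a line bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harder and Lee proved a duality between the orbifold irregular Hodge numbers of a convex Clarke mirror pair. We extend it to cohomology with coefficients in a nef line bundle. The line bundle determines a degeneration of the mirror potential, hence a function on the loop space of the mirror, and the Hodge numbers with coefficients are dual to the irregular Hodge numbers of this function. The identity holds for all coefficients of the original potential, which become a local system on the loop space. For ample line bundles no convexity is needed, and the trivial line bundle gives back the theorem of Harder and Lee. We deduce a mirror description of every number $h^q(Z,\Omega^p_Z\otimes L)$, where $Z$ is a complete intersection of nef divisors in a toric variety, of any Kodaira dimension, and $L$ is an ample toric line bundle. For hypersurfaces and powers of the normal bundle, the loop space can be replaced by the jet schemes of a smooth mirror.
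\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A polarized manifold $(Z,L)$ has a sequence of Hodge diamonds
\begin{equation}\label{e:diamonds}
h^q(Z,\Omega^p_Z\otimes L^k),\qquad k\geq 0 .
\end{equation}
The mirror theorem of Batyrev and Borisov \cite{BB} concerns the first of them. Harder and Lee \cite{HL} placed that theorem in a much wider setting. Clarke's duality of fans \cite{Cl} produces pairs of $d$-dimensional toric Landau--Ginzburg models $(X,w)$ and $(\cX,\cw)$, and \cite[Theorem 1.1]{HL} states that
\begin{equation}\label{e:HL}
f_\orb^{\lambda,\mu}(X,w)=f_\orb^{d-\lambda,\mu}(\cX,\cw)
\end{equation}
when both fans are simplicial, quasiprojective and convex, and both potentials are generic. Wang has since extended \eqref{e:HL} to potentials that are nondegenerate at infinity \cite{W2} and to non-simplicial convex fans \cite{W3}. He has also refined it by weights in the weak Fano case \cite{W4}. Like \eqref{e:HL}, these results correspond to $k=0$ in \eqref{e:diamonds}.

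This article proves a duality for all $k$. Its shape is suggested by two known ideas. First, tensoring with $L$ should be mirror to the monodromy of a degeneration, so that \eqref{e:diamonds} should be mirror to the fixed point Floer cohomology of the iterates of that monodromy. Jeffs, Yao and Zhao \cite{JYZ} prove a statement of this kind for Dehn twists on curves. Second, Budur, Fern\'andez de Bobadilla, L\^e and Nguyen \cite{BFLN} proposed that Floer cohomology of monodromy iterates is computed by spaces of arcs. We work algebraically throughout and use no Floer theory.

The proof of \eqref{e:HL} in \cite{HL} degenerates $w$ and uses the constancy of Hodge numbers. That is not available here, because the numbers \eqref{e:diamonds} jump in families, already for K3 surfaces \cite{To}. The mirror therefore has to remember the coefficients of $w$.

\subsection{Irregular Hodge numbers with coefficients}
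Let $N$ and $M$ be dual lattices of rank $d$. Let $\Sigma$ and $\cS$ be simplicial stacky fans in $N_\RR$ and $M_\RR$, with ray generators $(n_i)_{i\in I}$ and $(m_j)_{j\in J}$. We call them a \emph{Clarke pair} if $\langle m_j,n_i\rangle\geq 0$ for all $i,j$. Unlike in \cite{HL}, convexity and quasiprojectivity are not part of this definition. For $a\in(\CC^*)^J$ and $b\in(\CC^*)^I$ we obtain
\[
X=T(\Sigma),\quad w=\sum_j a_jx^{m_j},\qquad\qquad \cX=T(\cS),\quad \cw=\sum_i b_i\cx^{n_i}.
\]

A \emph{polarization} is a nef torus-invariant divisor on a toric compactification $\overline X$ of $X$. We write $L$ for its line bundle, $Q\subset M_\RR$ for its polytope, and $\sum k_iD_i$ for its restriction to $X$. The graded pieces of Yu's irregular Hodge filtration \cite{Yu} are $\cO$-linear complexes on $\overline X$, so they can be tensored with $L$. The resulting hypercohomology groups are of the kind that appears in the vanishing theorems of \cite{Sa}. Summing their dimensions over twisted sectors gives numbers $f^{\lambda,\mu}_\orb(X,w;L)$. For $Q=\{0\}$ these are the numbers in \eqref{e:HL}.

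\subsection{Duality for polarized Clarke pairs}
The integers $k_i$ define a degeneration $\sum b_it^{k_i}\cx^{n_i}$ of $\cw$. Evaluating it on a formal loop $\gamma(t)$ gives
\[
W(\gamma)=\text{the constant term of }\ \sum_i b_i\,t^{k_i}\gamma(t)^{n_i}.
\]
This is a regular function on Givental's algebraic model $\LX$ of the loop space of $\cX$. That model carries a group of deck transformations, and $a$ is a character of this group. In Section \ref{s:loops} we define sectors of $\LX$ and their irregular Hodge numbers with coefficients in $a$. After shifting by ages, these add up to numbers $f^{\lambda,\mu}_\orb(\LX,W;a)$.

For a lattice point $v$ of $Q+\mathrm{Cone}(m_j)$, let $\Sigma_v$ be the subfan of $\Sigma$ on the rays with $\langle v,n_i\rangle+k_i=0$. The polarized pair is \emph{locally convex} if every $\Sigma_v$ is convex in the sense of \cite{HL}.

\begin{theorem}[Theorems \ref{t:main} and \ref{t:trivial}]\label{t:intro}
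Let $(\Sigma,\cS,Q)$ be a locally convex polarized Clarke pair, and let $b$ be general.
\begin{enumerate}
\item For every $a\in(\CC^*)^J$ and all $\lambda,\mu\in\QQ$,
\[
f^{\lambda,\mu}_\orb(X,w;L)=f^{d-\lambda,\mu}_\orb(\LX,W;a).
\]
\item If $Q=\{0\}$, the fan $\cS$ is convex, and $w$ is nondegenerate at infinity, then the right-hand side equals $f_\orb^{d-\lambda,\mu}(\cX,\cw)$.
\end{enumerate}
\end{theorem}

If $\Sigma$ is convex, every polarization is locally convex. So Theorem \ref{t:intro} applies to each pair considered in \cite{HL} and each nef $L$, and \eqref{e:HL} is the case $Q=\{0\}$.

\subsection{Non-convex pairs}
The identity \eqref{e:HL} fails without convexity. In contrast, part (1) of Theorem \ref{t:intro} puts no condition on $\cS$, and local convexity is automatic when $L$ is ample. Thus \emph{every} Clarke pair with $\Sigma$ quasiprojective satisfies the duality for every ample polarization, with no change to its stacky structure. In Section \ref{s:sharp} we show that neither local convexity nor the nefness of $L$ can be dropped.

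\subsection{Toric complete intersections}
Let $Y$ be a projective simplicial toric stack. Let $Z\subset Y$ be a quasi-smooth complete intersection of nef Cartier divisors $B_1,\dots,B_r$, defined by equations with full Newton polytopes. The Cayley trick attaches a Clarke pair to $Z$. We write $h^{p,q}_\orb(Z;L)$ for the orbifold version of $h^q(Z,\Omega_Z^p\otimes L)$.

\begin{theorem}[Theorem \ref{t:ci}]
Suppose that $L$ is ample on $Y$, or that $L$ and $-K_Y-\sum B_\ell$ are nef. Then
\[
h^{p,q}_\orb(Z;L)=f_\orb^{\dim Z-p+r,\,q+r}(\LX,W;a).
\]
\end{theorem}

For hypersurfaces and powers of the normal bundle there is a finite-dimensional statement with no local system. Assume that the Newton polytope of $Z$ has a coherent unimodular triangulation. Then $\cX$ is a smooth toric Calabi--Yau variety, as in the work of Gross, Katzarkov and Ruddat \cite{GKR}. Its potential is $\cw=z+\cw'$, where $z$ is the term that vanishes simply on the whole toric boundary. On the jet scheme $J_k\cX$ put
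\[
W_k(\gamma)=\big(\text{coefficient of }t^k\text{ in }z(\gamma(t))\big)+\cw'(\gamma(0)).
\]

\begin{theorem}[Theorem \ref{t:jets}]
Let $Z$ be a general such hypersurface. Suppose that $Z$ is ample and $k\geq1$, or that $-K_Y-Z$ is nef and $k\geq0$. Then
\[
h^{p,q}_\orb(Z;\cO(kZ))=f^{\dim Z-p+k+1,\,q+k+1}(J_k\cX,W_k).
\]
\end{theorem}

The right-hand side is an ordinary irregular Hodge number of a smooth quasiprojective variety with a regular function. We do not know such a model for a general polarization.

\subsection{Outline of the proof of Theorem \ref{t:intro}}
\subsubsection{Comparison results}
The left-hand side is computed by a double Koszul complex (Proposition \ref{p:B}). It is a polarized version of a complex of Borisov and Mavlyutov \cite{BM,Bo}, whose relation to \eqref{e:HL} was worked out by Wang \cite{W3}. The right-hand side is computed by twisted de Rham complexes of Laurent polynomials, one for each stratum of $\LX$, joined by residue maps (Proposition \ref{p:A}).

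The loop model is due to Givental \cite{Gi}. Arkhipov and Kapranov \cite{AK} related its arc version to quantum cohomology. The use of Gysin maps to define de Rham complexes of loop spaces comes from Kapranov and Vasserot \cite{KV}. Budur \cite{Bu} has recently defined a cohomology of Laurent loop spaces as a colimit over pole orders, also in connection with mirror symmetry. We do not compare his construction with ours.

\subsubsection{Combinatorial results}
Each of the two complexes is built from a system of $\Sym(M_\CC)$-modules indexed by the cones $|\Sigma_v|$. One system is graded and the other is only filtered. Lemma \ref{l:rigid} shows that they are isomorphic, though not canonically. Its graded case is the uniqueness of pure sheaves on fans \cite{BBFK,BL}, which is used in a similar way in \cite{Bo,W3}. The isomorphism does not involve $a$, and this is why no hypothesis on $a$ is needed.

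\subsection{Structure of the article}
Section \ref{s:back} states the results that we quote. Sections \ref{s:pol} and \ref{s:loops} define the two sides of the duality, and Section \ref{s:dual} proves it. Section \ref{s:ci} treats complete intersections, and Section \ref{s:sharp} examines the hypotheses. The two comparison results are proved in Section \ref{s:comp}.

\section{Background}\label{s:back}

\subsection{Toric Deligne--Mumford stacks}
A stacky fan $\Sigma$ is a finite rational simplicial fan with a nonzero lattice vector $n_i$ on each ray. It defines a smooth stack $T(\Sigma)$ with toric divisors $D_i$ and orbit closures $V(\tau)$ \cite{BCS}. On the chart of a cone $\sigma$, the sections of $\cO(\sum c_iD_i)$ have as a basis the $x^v$ with $\langle v,n_i\rangle+c_i\geq0$ for all $n_i\in\sigma$. Those with equality for all $n_i\in\tau$ form a basis after restriction to $V(\tau)$.

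Let $\psi$ be the function on $|\Sigma|$ that is linear on cones and has $\psi(n_i)=1$. The fan is \emph{convex} if $\Delta_\Sigma=\{\psi\leq1\}$ is convex, that is, if $|\Sigma|$ and $\psi$ are convex. We write $\sigma(n)$ for the smallest cone containing $n$. The set $\Bx(\Sigma)$ consists of the lattice points $g\in|\Sigma|$ whose coordinates in the generators of $\sigma(g)$ are less than $1$. It indexes the twisted sectors: the sector of $g$ is $V(\sigma(g))$, and its age is $\psi(g)$.

The ring $\CC[\Sigma]$ has basis $[n]$, for $n\in|\Sigma|\cap N$. The product $[n][n']$ is $[n+n']$ if $n$ and $n'$ lie in a common cone, and is zero otherwise.

\subsection{Exponential mixed Hodge structures}\label{s:emhs}
Let $f$ be a regular function on a smooth quasiprojective variety $U$. We use the following facts; see \cite{KS}, \cite{ESY}, \cite[Appendix]{FSY} and \cite[\S\S2--3]{QZ}. The cohomology of $(\Omega_U^\bullet,d+df)$ with supports in a locally closed subvariety is the de Rham fibre of an exponential mixed Hodge structure. Pullbacks, localization sequences and Gysin isomorphisms respect these structures, the last with a Tate twist. De Rham fibres carry an irregular Hodge filtration $F_{\mathrm{irr}}$, for which all morphisms are strict. On $H^*(U,f)$ it is Yu's filtration, and
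\[
f^{\lambda,\mu}(U,f)=\dim\gr_{F_{\mathrm{irr}}}^\lambda H^{\lambda+\mu}(U,f).
\]
The twist $(-c)$ raises the filtration index by $c$.

\subsection{Laurent polynomials}
Let $f=\sum b_i\cx^{n_i}$ be a Laurent polynomial on $\cT=\mathrm{Spec}\,\CC[N]$, and let $\Delta_f=\Conv(0,n_i)$. We say that $f$ is \emph{nondegenerate at infinity} if, for each face of $\Delta_f$ not containing $0$, the part of $f$ supported on that face has no critical point on $\cT$.

Let $\sigma=\mathrm{Cone}(n_i)$, and filter $\CC[\sigma\cap N]$ by the function $\psi(n)=\min\{c\geq 0: n\in c\Delta_f\}$. Elements $m\in M_\CC$ act on this ring by the commuting operators
\begin{equation}\label{e:dRaction}
m\cdot\cx^n=\langle m,n\rangle\cx^n+\sum_i b_i\langle m,n_i\rangle\cx^{n+n_i}.
\end{equation}
Identify $\wedge^\bullet N_\CC$ with the invariant forms on $\cT$. If $(\epsilon_c)$ and $(\epsilon_c^*)$ are dual bases of $M$ and $N$, then $d+df=\sum_c(\epsilon_c\,\cdot)\otimes(\epsilon_c^*\wedge)$.

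\begin{theorem}[Kouchnirenko \cite{Ko}, Adolphson--Sperber \cite{AS1,AS2}, Yu {\cite[\S4]{Yu}}]\label{t:AS}
Let $f$ be nondegenerate at infinity.
\begin{enumerate}
\item The module $\gr\,\CC[\sigma\cap N]$ is free over $A_\sigma=\Sym(M_\CC/\sigma^\perp)$. Its rank is the normalized volume of $\Delta_f$.
\item The subcomplex $\CC[\sigma\cap N]\otimes\wedge^\bullet N_\CC$ computes $H^*(\cT,f)$. The irregular Hodge filtration is induced by the Newton filtration, in which $\cx^n\otimes\eta$ has level $\deg\eta-\psi(n)$.
\end{enumerate}
\end{theorem}

The case $\dim\sigma<d$ follows from the full-dimensional one by splitting off a torus factor.

\subsection{Exterior algebras}
Fix a generator $\mathrm{Vol}$ of $\wedge^dM$. Define $\star:\wedge^pN_\CC\to\wedge^{d-p}M_\CC$ by $\star(n_1\wedge\dots\wedge n_p)=\iota_{n_1}\cdots\iota_{n_p}\mathrm{Vol}$. Then
\begin{equation}\label{e:star}
\star(n\wedge\eta)=\iota_n(\star\eta),\qquad \star(\iota_m\eta)=m\wedge\star\eta .
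\end{equation}

\section{Polarized Clarke pairs and their Hodge numbers}\label{s:pol}

\subsection{Polarizations}
Fix a Clarke pair. Put $\Delta=\Conv(0,m_j)$ and $C=\mathrm{Cone}(m_j)$. The function $\varpi(n)=-\min_{m\in\Delta}\langle m,n\rangle$ is convex and nonnegative, and it vanishes on $|\Sigma|$.

\begin{defn}
A \emph{polarization} is a nonempty rational polytope $Q\subset M_\RR$ such that $\varphi(n)=-\min_{m\in Q}\langle m,n\rangle$ is linear on the cones of $\Sigma$ and the numbers $k_i=\varphi(n_i)$ are integers. Put $R=(Q+C)\cap M$, and for $v\in R$ put
\[
s(v)=\min\{s\geq0: v\in Q+s\Delta\},\qquad \Sigma_v=\{\sigma\in\Sigma:(v+\varphi)|_\sigma=0\}.
\]
We say that $(\Sigma,\cS,Q)$ is \emph{locally convex} if $\Sigma_v$ is convex for all $v\in R$.
\end{defn}

For $v\in R$ the function $v+\varphi$ is nonnegative on $|\Sigma|$, and
\begin{equation}\label{e:step}
s(v+m_j)\leq s(v)+1,\qquad \Sigma_{v+m_j}=\{\sigma\in\Sigma_v:\sigma\subset m_j^\perp\}.
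\end{equation}
Throughout, \emph{$b$ is general} means that the finitely many Laurent polynomials
\[
\cw_v=\sum_{n_i\in|\Sigma_v|}b_i\cx^{n_i},\qquad v\in R,
\]
are nondegenerate at infinity.

Choose a complete simplicial fan $\overline\Sigma\supseteq\Sigma$ with two properties: $\varphi$ and $\varpi$ are linear on its cones, and every cone of $\overline\Sigma$ spanned by rays of $\Sigma$ belongs to $\Sigma$. To construct one, complete $\Sigma$, take the common refinement with the normal fan of $Q+\Delta$, and star subdivide all cones outside $\Sigma$ in order of decreasing dimension. If $\Sigma$ is quasiprojective, $\overline\Sigma$ can be taken projective.

On the new rays choose generators at which $\varphi$ is integral. Let $\overline X=T(\overline\Sigma)$. Then $D=\overline X\setminus X$ is a divisor. Summing over all ray generators $n$ of $\overline\Sigma$, put
\[
L=\cO\Big(\sum\varphi(n)D_n\Big),\qquad P=\sum\varpi(n)D_n .
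\]
Thus $L$ is the nef line bundle with polytope $Q$, and $P$ is the pole divisor of $w$.

\begin{lemma}\label{l:cases}
A polarized Clarke pair is locally convex if $\Sigma$ is convex, or if $L$ is ample on $\overline X$. For $Q=\{0\}$, local convexity is equivalent to convexity of $\Sigma$.
\end{lemma}
\begin{proof}
Suppose that $\Sigma$ is convex. Then $|\Sigma_v|$ is the zero set of a nonnegative convex function on a convex cone. So it is convex, and $\psi$ is convex on it.

Suppose that $L$ is ample, and write $v=v_1+v_2$ with $v_1\in Q$ and $v_2\in C$. The rays of $\Sigma_v$ lie in the normal cone of $Q$ at $v_1$, which belongs to $\overline\Sigma$. Hence they span a cone of $\Sigma$, and $\Sigma_v$ consists of the faces of this cone.

Finally, if $Q=\{0\}$ then $\Sigma_0=\Sigma$.
\end{proof}

\subsection{Hodge numbers with coefficients}
Let $\cO_s=\cO(\lfloor sP\rfloor)$ for $s\geq0$, and $\cO_s=0$ for $s<0$. Let $\cG_s=\cO_s/\cO_{s-\varepsilon}$ for small $\varepsilon>0$. For $g\in\Bx(\Sigma)$, let $\overline X_g\subset\overline X$ be the closure of the corresponding sector. The $\lambda$th graded piece of Yu's filtration on $\overline X_g$ is the complex
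\[
G^\lambda_g=\big(\Omega^p_{\overline X_g}(\log D)\otimes\cG_{p-\lambda},\ dw\wedge\big)_{p\geq0}.
\]
The exterior derivative does not appear, because it raises the filtration index by one.

\begin{defn}
For $\lambda,\mu\in\QQ$, let
\[
f^{\lambda,\mu}_\orb(X,w;L)=\sum_{g\in\Bx(\Sigma)}\dim\mathbb H^{\lambda+\mu-2\psi(g)}\big(\overline X_g,\,G_g^{\lambda-\psi(g)}\otimes L\big).
\]
When $Q=\{0\}$ we write $f^{\lambda,\mu}_\orb(X,w)$.
\end{defn}

Under the hypotheses of \cite{HL}, the last notation agrees with theirs, by the $E_1$-degeneration of the irregular Hodge filtration \cite{ESY}. See \cite[\S3]{HL} and \cite{W1} for the orbifold setting.

\subsection{The double Koszul complex}
Let
\[
K_a=\bigoplus_{v\in R}\CC[\Sigma_v]\otimes\wedge^\bullet M_\CC ,
\]
and write $[v,n]$ for the element $[n]$ of $\CC[\Sigma_v]$. The differential is $\partial'+\partial''$, where
\[
\partial'([v,n]\otimes\omega)=\sum_i[v,n+n_i]\otimes\iota_{n_i}\omega,\qquad
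\partial''([v,n]\otimes\omega)=\sum_ja_j[v+m_j,n]\otimes m_j\wedge\omega .
\]
The first sum is over those $i$ for which $n$ and $n_i$ lie in a common cone of $\Sigma_v$. The second is over those $j$ with $\langle m_j,n\rangle=0$ and $s(v+m_j)=s(v)+1$. By \eqref{e:step}, a mixed term in the square of the differential occurs only if $\langle m_j,n_i\rangle=0$, and the square is zero.

For $\omega\in\wedge^pM_\CC$, give $[v,n]\otimes\omega$ the bidegree
\begin{equation}\label{e:bideg}
(\lambda,\mu)=\big(p-s(v)+\psi(n),\ s(v)+\psi(n)\big).
\end{equation}
Each bidegree is finite-dimensional, and the differential has bidegree $(0,1)$. The following is proved in Section \ref{s:proofB}.

\begin{proposition}\label{p:B}
For every polarized Clarke pair and every $a$, we have $f^{\lambda,\mu}_\orb(X,w;L)=\dim H^{\lambda,\mu}(K_a)$. In particular, these numbers do not depend on $\overline\Sigma$.
\end{proposition}

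\section{Loop Landau--Ginzburg models}\label{s:loops}

\subsection{The loop space and its strata}\label{s:strata}
The stack $\cX$ is the quotient $[(U\times\cT)/(\CC^*)^J]$. Here $U\subset\CC^J$ is the open set of the Cox construction, and the action is
\[
c\cdot(y,u)=\Big((c_jy_j)_j,\ u\prod_j c_j^{-m_j}\Big).
\]
Replacing the coordinates by series, put
\[
\LX=\coprod_{m\in M}\mathcal L_m,\qquad \mathcal L_m=\Big(\big(\CC(\!(t)\!)\setminus0\big)^J\times\cT(\CC[[t]])\Big)\Big/(\CC^*)^J .
\]
A point of $\mathcal L_m$ is a presentation in homogeneous coordinates of the loop $\gamma=t^m\,u\prod_jy_j^{m_j}$. The function $W$ is the constant term of
\[
\sum_ib_it^{k_i}\gamma^{n_i}=\sum_ib_i\,t^{k_i+\langle m,n_i\rangle}\,u^{n_i}\prod_jy_j^{\langle m_j,n_i\rangle}.
\]
Since the fans form a Clarke pair, no $y_j$ occurs with a negative exponent.

We use $\mathcal L_m$ only through its truncations. A \emph{truncation} $\fX$ is defined by the same formula, with $y_j$ a nonzero element of $t^{\nu_j^-}\CC[[t]]/t^{\nu^+_j}\CC[[t]]$ and with $u\in\cT(\CC[t]/t^l)$. Given $\nu^-$, we take $\nu^+$ and $l$ so large that $W$ is a function on $\fX$. The variety $\fX$ is smooth and quasiprojective, being a $\cT(\CC[t]/t^l)$-torsor over a product of projective spaces.

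For $\xi=(m,\nu)\in M\times\ZZ^J$, put
\[
|\xi|=\sum_j\nu_j,\qquad v(\xi)=m+\sum_j\nu_jm_j .
\]
If $\nu_j^-\leq\nu_j<\nu_j^+$ for all $j$, let $\fX_\xi\subset\fX$ be the stratum where each $y_j$ has order $\nu_j$. Its codimension is $|\xi|-\sum\nu_j^-$, and its loops have valuation $v(\xi)$. The leading coefficient of $\gamma$ exhibits $\fX_\xi$ as the product of $\cT$ and an affine space. If $v(\xi)\in R$, then every $t^{k_i}\gamma^{n_i}$ is a power series, so
\begin{equation}\label{e:Wstratum}
W|_{\fX_\xi}\ \text{ is the pullback of }\ \cw_{v(\xi)} .
\end{equation}

Write $\xi+e_j$ for the result of increasing $\nu_j$ by one, and order $M\times\ZZ^J$ by the relations $\xi<\xi+e_j$. Larger elements index strata in the closure. A set $S$ is \emph{order-convex} if it contains everything between any two of its elements. Such sets index the locally closed unions of strata.

\subsection{Twisted cohomology}\label{s:cousin}
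The strata are smooth and affine. So the twisted cohomology of $\fX$ with supports in a locally closed union of strata is computed by the Cousin complex, which is the sum over these strata of the local cohomology groups
\[
H^{\operatorname{codim}\fX_\xi}_{\fX_\xi}(\fX,\Omega^\bullet_{\fX}).
\]
Its differential is $d+dW$ plus the boundary maps from $\xi$ to $\xi+e_j$. We shift degrees so that the Gysin image of a $p$-form on $\fX_\xi$ has degree $p+2|\xi|$.

Increasing $\nu^+$ or $l$ gives a pullback along an affine bundle. Decreasing $\nu^-$ gives a Gysin map for a closed embedding (cf.\ \cite[Chapter II]{Ha} and \cite{KV}). These are commuting maps of Cousin complexes, and they are quasi-isomorphisms on each summand. Let $\mathcal C_\xi$ be the colimit of the summands indexed by $\xi$. For an order-convex set $S$, we obtain a complex $\mathcal C(S)=\bigoplus_{\xi\in S}\mathcal C_\xi$.

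The group $\Pi=\{\beta\in\ZZ^J:\sum\beta_j=0\}$ acts on $\LX$ by the deck transformations
\[
y_j\mapsto t^{\beta_j}y_j,\qquad m\mapsto m-\sum\beta_jm_j .
\]
It permutes the strata freely and preserves $\gamma$, $W$, $v(\xi)$ and $|\xi|$. Let $\CC_a$ be the character $\beta\mapsto\prod a_j^{\beta_j}$. If $S$ is $\Pi$-stable, then $\mathcal C(S)\otimes_{\Pi}\CC_a$ is the complex with coefficients in the local system $a$.

\begin{defn}\label{d:fS}
Let $S$ be order-convex, with $|\xi|$ bounded below on $S$, and let $S_{\leq c}=\{\xi\in S:|\xi|\leq c\}$. Filtering $\mathcal C(S_{\leq c})$ by $|\xi|$ gives a spectral sequence with
\[
E_1=\bigoplus_{\xi\in S_{\leq c}} H^{*-2|\xi|}(\fX_\xi,W)(-|\xi|).
\]
The subquotient $E_\infty$ inherits the irregular Hodge filtration. Let $f^{\lambda,\mu}(S)$ be the dimension of $\gr^\lambda E_\infty$ in total degree $\lambda+\mu$. It is independent of $c$ once $2c>\lambda+\mu$. For $\Pi$-stable $S$, define $f^{\lambda,\mu}(S;a)$ in the same way from $\mathcal C(S_{\leq c})\otimes_\Pi\CC_a$.
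\end{defn}

\begin{remark}\label{r:usual}
If $S$ is finite, this is a spectral sequence of exponential mixed Hodge structures. By strictness (Section \ref{s:emhs}), the $f^{\lambda,\mu}(S)$ are then the usual irregular Hodge numbers of cohomology with supports in $\bigcup_{\xi\in S}\fX_\xi$, with both indices shifted by $\sum\nu^-_j$.
\end{remark}

\subsection{Sectors}
If $v(\xi)\in R$, put $\age(\xi)=s(v(\xi))-|\xi|$. To explain the name, let $Q=\{0\}$ and let $\cS$ be convex. A twisted arc of $\cX$ in the sector $g\in\Bx(\cS)$ lies in a stratum $(g,\nu)$, where $\nu\geq0$ and one cone contains both $g$ and all $m_j$ with $\nu_j>0$. For such a stratum, $\age(g,\nu)$ is the age of $g$.

By \eqref{e:step}, the age does not increase along the order. Hence the \emph{sectors}
\[
S_\alpha=\{\xi: v(\xi)\in R,\ \age(\xi)=\alpha\},\qquad 0\leq\alpha<1,
\]
are order-convex. They are $\Pi$-stable, and finitely many of them are nonempty.

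\begin{defn}
$\displaystyle f^{\lambda,\mu}_\orb(\LX,W;a)=\sum_{0\leq\alpha<1}f^{\lambda-\alpha,\mu-\alpha}(S_\alpha;a)$.
\end{defn}

\subsection{A smaller complex}
Let $S$ be order-convex with $v(S)\subset R$. Let $\sigma_v$ be the cone generated by the exponents of $\cw_v$, and put
\[
\mathcal D(S)=\bigoplus_{\xi\in S}\big(\CC[\sigma_{v(\xi)}\cap N]\otimes\wedge^\bullet N_\CC\big)[-2|\xi|].
\]
The differential is $d+d\cw_{v(\xi)}$ on each summand, plus a residue map from $\xi$ to $\xi+e_j$ whenever both lie in $S$. The residue of $\cx^n\otimes\eta$ is $\cx^n\otimes\iota_{m_j}\eta$ if $\langle m_j,n\rangle=0$, and is zero otherwise. The following is proved in Section \ref{s:proofA}.

\begin{proposition}\label{p:A}
Let $b$ be general. There is a map of complexes $\mathcal D(S)\to\mathcal C(S)$ that preserves the summands and commutes with deck transformations. It is a quasi-isomorphism on each summand. On the cohomology of the summand $\xi$, the Newton filtration shifted by $|\xi|$ induces the irregular Hodge filtration.
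\end{proposition}

\section{Combinatorial and geometric duality}\label{s:dual}

\subsection{Admissible actions}\label{s:adm}
Let $\mathfrak F$ be a finite set of convex cones, not necessarily strongly convex. Assume that $\mathfrak F$ is closed under taking faces and that each member is the support of a subfan of $\Sigma$. For $\sigma\in\mathfrak F$, let $\mathsf V(\sigma)$ be the vector space with basis $\sigma\cap N$. It is graded by $\psi$, and it has the increasing filtration by $\psi\leq c$.

\begin{defn}
An \emph{admissible action} is a $\Sym(M_\CC)$-module structure on each $\mathsf V(\sigma)$ such that:
\begin{enumerate}
\item the coordinate projections $\mathsf V(\sigma)\to\mathsf V(\tau)$ onto faces are module maps;
\item $M_\CC$ raises the filtration by at most one, and $\sigma^\perp$ acts by zero on $\mathsf V(\sigma)$;
\item $\gr\,\mathsf V(\sigma)$ is a free $A_\sigma$-module of finite rank.
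\end{enumerate}
It is \emph{graded} if $M_\CC$ acts by operators that are homogeneous of degree one.
\end{defn}

We need two examples. In the \emph{fan action}, $\mathsf V(\sigma)=\CC[\Sigma|_\sigma]$ and $m$ acts as multiplication by $\sum_{n_i\in\sigma}\langle m,n_i\rangle[n_i]$. Conditions (1) and (2) are clear. For (3), note that $\CC[\Sigma|_\sigma]$ is the direct sum, over $g\in\Bx(\Sigma|_\sigma)$, of the Stanley--Reisner rings of the closed stars of the cones $\sigma(g)$. Since $\sigma$ is convex, the simplicial complex of $\Sigma|_\sigma$ is a ball or a sphere. So these rings are Cohen--Macaulay of dimension $\dim\sigma$, by Reisner's theorem. A basis of $M_\CC/\sigma^\perp$ is a system of parameters for each of them, because the generators of any cone are linearly independent \cite[Chapters II and III]{St}. Thus the fan action is admissible and graded.

The \emph{de Rham action} is \eqref{e:dRaction} for $f=\sum_{n_i\in\sigma}b_i\cx^{n_i}$. Assume that each $\Sigma|_\sigma$ is convex and that each such $f$ is nondegenerate at infinity. Convexity says that $\psi|_\sigma$ is the function $\psi$ of Theorem \ref{t:AS}, and this gives (2) and (3). Condition (1) holds because a sum of two elements of $\sigma$ lies in a face only if both of them do.

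\begin{lemma}\label{l:rigid}
Let $\mathsf V$ and $\mathsf V'$ be admissible actions, with $\mathsf V$ graded. There are module isomorphisms $\theta_\sigma:\mathsf V(\sigma)\to\mathsf V'(\sigma)$ that identify the filtrations and commute with the projections onto faces.
\end{lemma}
\begin{proof}
We use induction on $\dim\sigma$. The inverse limit $\mathsf V(\partial\sigma)$ over the proper faces of $\sigma$ has as a basis the lattice points of the relative boundary. It is zero if $\sigma$ is a linear subspace. The map $\mathsf V(\sigma)\to\mathsf V(\partial\sigma)$ is the coordinate projection, so it is surjective. The same holds for $\mathsf V'$. By induction we have a filtered isomorphism $\theta_\partial:\mathsf V(\partial\sigma)\to\mathsf V'(\partial\sigma)$.

A graded free $A_\sigma$-module that surjects onto a graded module is the direct sum of a minimal free cover and a free module mapping to zero. The free modules $\mathsf V(\sigma)$ and $\gr\,\mathsf V'(\sigma)$ have the same Hilbert series, and $\gr\,\theta_\partial$ identifies their boundary quotients. Hence their minimal covers are isomorphic, and so are the complementary summands. This lifts $\gr\,\theta_\partial$ to a graded isomorphism $\overline\theta:\mathsf V(\sigma)\to\gr\,\mathsf V'(\sigma)$.

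Choose a homogeneous $A_\sigma$-basis of $\mathsf V(\sigma)$, and let $e$ be a basis element of degree $c$. Define $\theta_\sigma(e)$ to have the coefficients of $\theta_\partial(e|_{\partial\sigma})$ at boundary lattice points, and those of $\overline\theta(e)$ at interior ones. It lies in filtration level $c$, and its leading term is $\overline\theta(e)$. The $A_\sigma$-linear extension $\theta_\sigma$ is filtered and lifts $\theta_\partial$, and $\gr\,\theta_\sigma=\overline\theta$. The filtrations are discrete, exhaustive and bounded below, so $\theta_\sigma$ is a filtered isomorphism.
\end{proof}

\subsection{Hodge numbers of unions of strata}
For the rest of this section, $(\Sigma,\cS,Q)$ is locally convex and $b$ is general. For $S$ order-convex with $v(S)\subset R$, put
\[
K(S)=\bigoplus_{\xi\in S}\CC[\Sigma_{v(\xi)}]\otimes\wedge^\bullet M_\CC .
\]
Its differential is $\partial'$ on each summand, plus the map
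\[
[\xi,n]\otimes\omega\longmapsto\sum_j[\xi+e_j,n]\otimes m_j\wedge\omega ,
\]
where $j$ runs over the indices with $\xi+e_j\in S$ and $\langle m_j,n\rangle=0$. For $\omega\in\wedge^pM_\CC$, give $[\xi,n]\otimes\omega$ the bidegree
\begin{equation}\label{e:bideg2}
\big(d-p+|\xi|-\psi(n),\ |\xi|+\psi(n)\big).
\end{equation}
The differential again has bidegree $(0,1)$.

\begin{proposition}\label{p:KS}
If $|\xi|$ is bounded below on $S$, then $f^{\lambda,\mu}(S)=\dim H^{\lambda,\mu}(K(S))$. If $S$ is also $\Pi$-stable, then $f^{\lambda,\mu}(S;a)=\dim H^{\lambda,\mu}(K(S)\otimes_\Pi\CC_a)$ for every $a$.
\end{proposition}
\begin{proof}
Both sides are unchanged when $S$ is replaced by $S_{\leq c}$ for large $c$, so assume that $|\xi|$ is bounded on $S$. By local convexity, $\sigma_v=|\Sigma_v|$. Let $\mathfrak F$ consist of these cones and their faces. Convexity and nondegeneracy pass to faces, so Lemma \ref{l:rigid} gives isomorphisms $\theta_\sigma$ from the fan action to the de Rham action. Consider
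\[
\Theta=\bigoplus_\xi\theta_{\sigma_{v(\xi)}}\otimes\star^{-1}:K(S)\longrightarrow\mathcal D(S).
\]
For the fan action we have $\partial'=\sum_c(\epsilon_c\,\cdot)\otimes\iota_{\epsilon_c^*}$. By \eqref{e:star}, $\Theta$ therefore carries $\partial'$ to $d+d\cw_{v(\xi)}$. The residue in $\mathcal D(S)$ is the projection onto the face $\sigma_{v+m_j}=\sigma_v\cap m_j^\perp$, tensored with $\iota_{m_j}$. Since the $\theta_\sigma$ commute with projections, \eqref{e:star} matches the residues with the remaining part of the differential of $K(S)$.

Thus $\Theta$ is an isomorphism of complexes. It preserves the summands, and it commutes with $\Pi$ because it depends only on $v(\xi)$. The sum of the two entries of \eqref{e:bideg2} is the degree in $\mathcal D(S)$. The decreasing filtration by the first entry corresponds to the shifted Newton filtration.

By Proposition \ref{p:A}, the spectral sequence of Definition \ref{d:fS} is now identified, from $E_1$ on, with that of $K(S)$. The latter is a direct sum of spectral sequences, one for each value of the first entry of \eqref{e:bideg2}. This grading splits the irregular Hodge filtration on $E_1$, and hence on $E_\infty$. The first claim follows. Since $\Pi$ permutes the summands freely, the same argument applies after tensoring with $\CC_a$.
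\end{proof}

\subsection{The duality}

\begin{theorem}\label{t:main}
Let $(\Sigma,\cS,Q)$ be a locally convex polarized Clarke pair, and let $b$ be general. For every $a\in(\CC^*)^J$ and all $\lambda,\mu\in\QQ$,
\[
f^{\lambda,\mu}_\orb(X,w;L)=f^{d-\lambda,\mu}_\orb(\LX,W;a).
\]
\end{theorem}
\begin{proof}
Fix $v\in R$. The elements $\xi\in\bigcup_\alpha S_\alpha$ with $v(\xi)=v$ are those with $|\xi|=\lfloor s(v)\rfloor$, and they form a single free $\Pi$-orbit. For such an element $\xi\in S_\alpha$, we have $\xi+e_j\in S_\alpha$ if and only if $s(v+m_j)=s(v)+1$. Consequently the map
\[
[(m,\nu),n]\otimes\omega\longmapsto\Big(\prod_ja_j^{\nu_j}\Big)\,[v(m,\nu),n]\otimes\omega
\]
induces an isomorphism of complexes $\bigoplus_\alpha K(S_\alpha)\otimes_\Pi\CC_a\cong K_a$.

On $S_\alpha$ we have $|\xi|=s(v(\xi))-\alpha$. By \eqref{e:bideg} and \eqref{e:bideg2}, bidegree $(d-\lambda-\alpha,\mu-\alpha)$ in $K(S_\alpha)$ corresponds to bidegree $(\lambda,\mu)$ in $K_a$. Now apply Propositions \ref{p:B} and \ref{p:KS}.
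\end{proof}

\subsection{The trivial polarization}\label{s:trivial}
Suppose that $\cS$ is convex and that $w$ is nondegenerate at infinity. Apply Lemma \ref{l:rigid} to the faces $\tau$ of $C$, with the roles of $M$ and $N$ exchanged, and pass to associated graded modules. We obtain graded automorphisms $\check\theta_\tau$ of the spaces $\mathsf V(\tau)$ with basis $\tau\cap M$, commuting with the projections onto faces. They intertwine the following two differentials on $\mathsf V(\tau)\otimes\wedge^\bullet M_\CC$:
\begin{align}
[v]\otimes\omega&\longmapsto\sum[v+m_j]\otimes m_j\wedge\omega &&(v,\ m_j\text{ in a common cone of }\cS),\label{e:d1}\\
[v]\otimes\omega&\longmapsto\sum a_j[v+m_j]\otimes m_j\wedge\omega &&(\check\psi(v+m_j)=\check\psi(v)+1).\label{e:d2}
\end{align}
Each sum is over those $m_j\in\tau$ that satisfy the stated condition, and $\check\psi$ is the function $\psi$ of the fan $\cS$.

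\begin{theorem}\label{t:trivial}
Let $\Sigma$ and $\cS$ be convex, let $Q=\{0\}$, and let $w$ and $\cw$ be nondegenerate at infinity. Then $f^{\lambda,\mu}_\orb(\LX,W;a)=f^{\lambda,\mu}_\orb(\cX,\cw)$.
\end{theorem}
\begin{proof}
Here $s=\check\psi$, and $[v,n]$ occurs in $K_a$ exactly when $v\in C$, $n\in|\Sigma|$ and $\langle v,n\rangle=0$. Grouping the terms by $n$ gives
\[
K_a=\bigoplus_{n\in|\Sigma|\cap N}\mathsf V(C\cap n^\perp)\otimes\wedge^\bullet M_\CC .
\]
In this form $\partial''$ is \eqref{e:d2}, and $\partial'$ acts on the first factors by projections onto faces. The maps $\check\theta_\tau$ therefore identify $K_a$ with the complex $K(\Sigma,\cS)$ in which $\partial''$ is replaced by \eqref{e:d1}.

By symmetry and Proposition \ref{p:B}, the complex $K(\cS,\Sigma)$ computes the numbers $f_\orb^{\lambda,\mu}(\cX,\cw)$. By \eqref{e:star}, the map $\star$ is an isomorphism $K(\cS,\Sigma)\cong K(\Sigma,\cS)$, and it changes $(\lambda,\mu)$ into $(d-\lambda,\mu)$. So $f^{\lambda,\mu}_\orb(\cX,\cw)=\dim H^{d-\lambda,\mu}(K_a)$. This equals $f^{\lambda,\mu}_\orb(\LX,W;a)$ by the proof of Theorem \ref{t:main}.
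\end{proof}

\section{Twisted Hodge diamonds of toric complete intersections}\label{s:ci}

\subsection{The Cayley trick with coefficients}\label{s:cayley}
Let $Y$ be a projective simplicial toric stack with ray generators $\rho_i\in N_0$. Let $\Delta_1,\dots,\Delta_r$ be lattice polytopes whose support functions $\varphi_\ell=-\min_{\Delta_\ell}$ are linear on the cones of $Y$. They define nef divisors $B_\ell$, which are Cartier on the coarse space. Let $f_\ell$ have Newton polytope $\Delta_\ell$, and assume that the section $(f_1,\dots,f_r)$ of $\bigoplus\cO(B_\ell)$ is transverse to zero. Let $Z$ be its zero locus. With $Z_g=Z\cap Y_g$, put
\[
h^{p,q}_\orb(Z;L)=\sum_g\dim H^{q-\age(g)}\big(Z_g,\Omega^{p-\age(g)}_{Z_g}\otimes L\big).
\]

Let $X=\mathrm{Tot}\big(\bigoplus\cO(-B_\ell)\big)$, with fibre coordinates $\zeta_\ell$, and let $w=\sum\zeta_\ell f_\ell$. Thus $d=\dim Z+2r$. The fan $\Sigma$ of $X$ lies in $N=N_0\oplus\ZZ^r$. Its generators are the vectors $(\rho_i,\varphi_1(\rho_i),\dots,\varphi_r(\rho_i))$ and the basis vectors of $\ZZ^r$.

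Let $\deg:M\to\ZZ$ be the sum of the last $r$ coordinates. The exponents $m_j$ of $w$ have degree one. Let $\cS$ be the fan over any triangulation of their convex hull that has them as its vertices.

A nef line bundle $L$ on $Y$ with polytope $Q_0$ gives the polarization $Q=Q_0\times\{0\}$. The polytope of $L+\sum h_\ell B_\ell$ is $Q_0+\sum h_\ell\Delta_\ell$ for $h_\ell\geq 0$. Hence
\begin{equation}\label{e:R}
R=\{v\in M:\langle v,n_i\rangle+k_i\geq0\text{ for all }i\in I\},\qquad s(v)=\deg v .
\end{equation}

\begin{proposition}\label{p:cayley}
$f^{p+r,q+r}_\orb(X,w;L)=h^{p,q}_\orb(Z;L)$.
\end{proposition}
\begin{proof}
Stabilizers act trivially on the fibres of $\cO(B_\ell)$. So the sectors of $X$ are the restrictions $X_g$ of the bundle to the sectors $Y_g$, with the same ages, and $(f_\ell)$ remains transverse to zero on each $Y_g$.

Grade forms by their weight under scaling of the fibres. By Remark \ref{r:variant}, we may replace $G_g^\lambda$ by the summand of $(\Omega^\bullet_{X_g},dw\wedge)$ in which $e$-forms have weight $e-\lambda$. The critical locus of $w$ on $X_g$ is $Z_g$, and near it the $\zeta_\ell$ and $f_\ell$ are part of a coordinate system. Hence the $e$th cohomology sheaf of $(\Omega^\bullet_{X_g},dw\wedge)$ is
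\[
\Omega_{Z_g}^{e-2r}\wedge\prod_\ell d\zeta_\ell\wedge df_\ell .
\]
The last factor is independent of trivializations along $Z_g$, and it has weight $r$. So the summand indexed by $\lambda$ has a single cohomology sheaf, namely $\Omega_{Z_g}^{\lambda-r}$ in degree $\lambda+r$. Tensor with $L$ and sum over $g$.
\end{proof}

\begin{theorem}\label{t:ci}
Suppose that $L$ is ample on $Y$, or that $L$ and $-K_Y-\sum B_\ell$ are nef. Then $(\Sigma,\cS,Q)$ is locally convex, and for general $b$,
\[
h^{p,q}_\orb(Z;L)=f_\orb^{\dim Z-p+r,\,q+r}(\LX,W;a).
\]
\end{theorem}
\begin{proof}
Suppose that $L$ is ample, and let $v=(v_0,h)\in R$. Then $v_0$ lies in the polytope of the ample divisor $L+\sum h_\ell B_\ell$. So the $\rho_i$ that occur in $\Sigma_v$ span a cone of $Y$, and $\Sigma_v$ consists of the faces of one cone of $\Sigma$.

In the second case, $|\Sigma|=\{(n,c):c_\ell\geq\varphi_\ell(n)\}$ is convex. So is the function $\psi(n,c)=\psi_Y(n)-\sum\varphi_\ell(n)+\sum c_\ell$, since $-K_Y-\sum B_\ell$ is nef. Thus Lemma \ref{l:cases} applies.

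The formula follows from Theorem \ref{t:main} and Proposition \ref{p:cayley}.
\end{proof}

For a manifold $Z$, Serre duality then gives the diamonds \eqref{e:diamonds} for negative $k$ as well.

\subsection{Hypersurfaces and jet schemes}
Let $r=1$ and $n_0=(0,1)\in N$, so that $\deg v=\langle v,n_0\rangle$. Assume that $\cS$ comes from a coherent unimodular triangulation of $\Delta_1$, and that $w$ is nondegenerate at infinity. Put $z=b_0\cx^{n_0}$ and $\cw'=\cw-z$, and define $W_k$ on $J_k\cX$ as in the introduction.

\begin{theorem}\label{t:jets}
Suppose that $Z$ is ample and $k\geq1$, or that $-K_Y-Z$ is nef and $k\geq0$. For general $b$,
\[
h^{p,q}_\orb(Z;\cO(kZ))=f^{\dim Z-p+k+1,\,q+k+1}(J_k\cX,W_k).
\]
\end{theorem}
\begin{proof}
Translating $Q$ by a lattice vector changes neither the isomorphism class of $L$ nor local convexity. So we take $Q=k\Delta_1\times\{k\}$. Then $k_0=-k$, all other $k_i$ vanish, and
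\[
R=\{v\in C\cap M:\deg v\geq k\},\qquad s(v)=\deg v-k .
\]
Let $S$ be the set of $(0,\nu)$ such that $\nu\geq0$ and the $m_j$ with $\nu_j>0$ span a cone of $\cS$. It is order-convex. By unimodularity, $v:S\to C\cap M$ is a bijection, and $|\xi|=\deg v(\xi)$.

\emph{Step 1: $f^{\lambda,\mu}(S)=f^{\lambda,\mu}(J_k\cX,W_k)$.} Take the truncation of $\mathcal L_0$ with $\nu^-=0$ and all $\nu_j^+=l>\max(c,k)$. The union of the strata in $S_{\leq c}$ is open in $\fX$. It is also open in
\[
\big(J_{l-1}U\times\cT(\CC[t]/t^l)\big)/(\CC^*)^J,
\]
where its complement has codimension greater than $c$. The latter variety is a Zariski locally trivial bundle of affine spaces over $J_k\cX$, and $W$ is the pullback of $W_k$. So the twisted cohomology groups of the union of strata and of $J_k\cX$ agree in degrees at most $2c$. The claim follows from Remark \ref{r:usual}.

\emph{Step 2: strata with $|\xi|<k$ contribute nothing.} On such a stratum, write
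\[
\gamma=t^{v(\xi)}\gamma_0\exp\Big(\sum_{h\geq1}\gamma_ht^h\Big),\qquad \gamma_0\in\cT,\quad \gamma_h\in M_\CC .
\]
The $\gamma_h$ with $h<l$ are part of a coordinate system. The function $W$ is affine-linear in $\gamma_{k-|\xi|}$, with linear part $b_0\gamma_0^{n_0}\langle\gamma_{k-|\xi|},n_0\rangle$. So $W$ is the coordinate on a factor $\mathbb A^1$ of the stratum, and the twisted cohomology vanishes. Hence $f^{\lambda,\mu}(S)=f^{\lambda,\mu}(S')$, where $S'=\{\xi\in S:|\xi|\geq k\}$. Since $v(S')=R$, Proposition \ref{p:KS} shows that $K(S')$ computes these numbers.

\emph{Step 3: $K(S')\cong K_a$.} The two complexes have the same underlying space. For $n\in|\Sigma|\cap N$, let $\tau_n$ be the face of $C$ orthogonal to all generators of $\sigma(n)$ other than $n_0$. The span of the $[v,n]$ with this $n$ is the submodule $\mathsf V(\tau_n)_{\geq k}$ if $n_0\notin\sigma(n)$. It is the quotient $\mathsf V(\tau_n)_{\geq k}/\mathsf V(\tau_n)_{>k}$ if $n_0\in\sigma(n)$.

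In both complexes, $\partial'$ acts on these spaces by projections onto faces and onto degree $k$. The rest of the differential is induced by \eqref{e:d1} in $K(S')$, and by \eqref{e:d2} in $K_a$. The maps $\check\theta_\tau$ of Section \ref{s:trivial} are graded, so they pass to these subquotients and give the isomorphism.

As $|\xi|=s(v(\xi))+k$, bidegree $(\lambda,\mu)$ in $K_a$ corresponds to $(d-\lambda+k,\mu+k)$ in $K(S')$. Take $(\lambda,\mu)=(p+1,q+1)$, and apply Propositions \ref{p:B} and \ref{p:cayley}.
\end{proof}

\begin{example}
Let $Z\subset\mathbb P^2$ have degree $e$, and let $k=1$. Then $J_1\cX$ is the tangent bundle of a toric threefold, and $W_1=dz+\cw'$. Its twisted cohomology is that of $(\cX,\cw')$ with supports in the critical locus of $z$. This locus consists of $3e(e-1)/2$ projective lines and $3e$ affine lines, meeting in $e^2$ points. The function $\cw'$ is a coordinate on each affine line. So the nonzero Hodge numbers are
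\[
f^{2,2}=\frac{3e(e-1)}2,\qquad f^{3,2}=\frac{3e(e-1)}2+3e-e^2=\frac{e(e+3)}2 .
\]
By Riemann--Roch, these are $h^0(Z,\Omega^1_Z(e))$ and $h^0(Z,\cO_Z(e))$.
\end{example}

\section{Non-convex pairs and the limits of the duality}\label{s:sharp}

\begin{example}
Let $X$ be the Hirzebruch surface $\mathbb F_3$, and let $\cS=\{0\}$. This pair is not convex, and in \cite[\S7]{HL} it is treated by changing the stacky structure. Let $L$ be ample. The only sector consists of the loops in $(\CC^*)^2$ whose valuation lies in $Q$. A vertex of $Q$ contributes $1$ to $f^{2,0}$. A lattice point inside an edge contributes $1$ to each of $f^{2,0}$ and $f^{1,0}$. An interior lattice point contributes $1,2,1$ to $f^{2,0},f^{1,0},f^{0,0}$. The totals are $h^0(L)$, $h^0(\Omega^1\otimes L)$ and $h^0(\Omega^2\otimes L)$.
\end{example}

\begin{proposition}
Let $\cS=\{0\}$, let $|\Sigma|$ be convex, and let $b$ be general. For any polarization, the conclusion of Theorem \ref{t:main} holds if and only if $(\Sigma,\cS,Q)$ is locally convex.
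\end{proposition}
\begin{proof}
Here $R=Q\cap M$ is finite, and both sides are sums over $v\in R$. Each $|\Sigma_v|$ is a convex cone, so it equals $\sigma_v$. By Section \ref{s:adm}, $\CC[\Sigma_v]$ is free over $A_{\sigma_v}$. Counting lattice points shows that its rank is the normalized volume of $\Delta_{\Sigma_v}$. By Proposition \ref{p:B} and Theorem \ref{t:AS}, the sums of all Hodge numbers on the two sides are
\[
\sum_v2^{d-\dim\sigma_v}\,\mathrm{vol}(\Delta_{\Sigma_v})\qquad\text{and}\qquad\sum_v2^{d-\dim\sigma_v}\,\mathrm{vol}(\Conv\,\Delta_{\Sigma_v}).
\]
They agree only if every $\Delta_{\Sigma_v}$ is convex. The converse is Theorem \ref{t:main}.
\end{proof}

\begin{remark}
No formula in terms of $(\LX,W)$ can hold for all line bundles. The two small resolutions of the projective cone over a quadric surface have convex fans with the same rays. So a divisor $\sum k_iD_i$ gives the same function $W$ for both. If the divisor has degree $c$ on the flopping curve, then its Euler characteristics on the two resolutions differ by $(c^3-c)/6$, by Riemann--Roch.
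\end{remark}

\section{Proofs of the comparison results}\label{s:comp}

\subsection{Proof of Proposition \ref{p:B}}\label{s:proofB}
\emph{Step 1: vanishing.} Let $\tau\in\Sigma$ and $s\geq0$, and let $V(\tau)$ be the orbit closure in $\overline X$. We claim that $\cO_{V(\tau)}\otimes\cO_s\otimes L$ has no higher cohomology. We also claim that its sections have as a basis the $x^v$ with $v\in Q+s\Delta$ and $\tau\in\Sigma_v$.

This is Demazure's argument. The function $e=v+\varphi+s\varpi$ is convex, and it is linear on the cones of $\overline\Sigma$. The weight $v$ can occur only if $e|_\tau=0$. In that case $x^v$ is a section on the chart of $\sigma\supseteq\tau$ if and only if $e|_\sigma\geq0$. The derivative of $e$ at a relative interior point of $\tau$ is a convex function $\overline e$ on $N_\RR/\RR\tau$. The cohomology in weight $v$ is that of the pair $(N_\RR/\RR\tau,\{\overline e<0\})$; see \cite[\S3.5]{Fu}.

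The set $\{\overline e<0\}$ is convex. So this cohomology vanishes unless the set is empty, in which case it is $\CC$ in degree zero. By convexity of $e$, the set is empty exactly when $e\geq0$ everywhere, that is, when $v\in Q+s\Delta$. This proves both claims.

Since $P$ does not contain $V(\tau)$, the sequence defining $\cG_s$ stays exact on $V(\tau)$. Therefore $\cO_{V(\tau)}\otimes\cG_s\otimes L$ has no higher cohomology. Its sections have as a basis the $x^v$ with $v\in R$, $s(v)=s$ and $\tau\in\Sigma_v$.

\emph{Step 2: a complex of sheaves.} Put
\[
\mathcal K=\bigoplus_{n\in|\Sigma|\cap N}\ \bigoplus_{s\geq0}\ [n]\cdot\cO_{V(\sigma(n))}\otimes\cG_s\otimes L\otimes\wedge^\bullet M_\CC ,
\]
bigraded as in \eqref{e:bideg}. Let $\partial'=\sum_i[n_i]\otimes\iota_{n_i}$, using the product of $\CC[\Sigma]$ and restriction of sections. Let $\partial''=\sum_ja_jx^{m_j}\otimes(m_j\wedge)$, which raises $s$ by one. These maps anticommute, because $x^{m_j}$ vanishes on $D_i$ whenever $\langle m_j,n_i\rangle\neq0$. By Step 1 the terms of $\mathcal K$ are acyclic, and $\Gamma(\mathcal K)=K_a$.

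\emph{Step 3: comparison with forms.} Identify $\wedge^\bullet M_\CC$ with the invariant logarithmic forms. The terms with $n=g\in\Bx(\Sigma)$ receive a map
\begin{equation}\label{e:incl}
\bigoplus_{g,\lambda}G_g^\lambda\otimes L\longrightarrow\mathcal K ,
\end{equation}
under which $dw\wedge$ corresponds to $\partial''$. By \eqref{e:bideg}, a $p$-form in $G_g^{\lambda-\psi(g)}$ goes to first degree $\lambda$ and total degree $p+2\psi(g)$. So it remains to show that \eqref{e:incl} is a quasi-isomorphism.

Filter by $s$. This filtration is finite in each bidegree, and the graded differential is $\partial'$. Fix a chart $\sigma\in\overline\Sigma$, and a weight $v$ that occurs in $\cG_s\otimes L$ on this chart. Let $\tau$ be spanned by those $n_i\in\sigma$, $i\in I$, for which $\langle v,n_i\rangle+k_i=0$. By the choice of $\overline\Sigma$, the cone $\tau$ belongs to $\Sigma$.

In weight $v$, the complex $(\mathcal K,\partial')$ is $\CC[\tau\cap N]\otimes\wedge^\bullet M_\CC$. The ring $\CC[\tau\cap N]$ is free over the polynomial ring on the $[n_i]$ with $n_i\in\tau$, and a basis is $\Bx(\Sigma)\cap\tau$. So this Koszul complex is quasi-isomorphic to its subspace of cycles
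\[
\bigoplus_{g\in\Bx(\Sigma)\cap\tau}[g]\otimes\wedge^\bullet\tau^\perp .
\]
This subspace is exactly the weight $v$ part of the source of \eqref{e:incl}. Indeed, $x^v\otimes\omega$ is regular along $D_i$ if and only if $\langle v,n_i\rangle+k_i>0$ or $\iota_{n_i}\omega=0$. Such a regular form survives restriction to $\overline X_g$ if and only if $g\in\tau$. \qed

\begin{remark}\label{r:variant}
In the setting of Section \ref{s:cayley}, the same proof can be run on $X$ in place of $\overline X$. One replaces $\cG_s$ by the part of $\cO_X$ of weight $s$ under scaling of the fibres. The sheaves in Step 1 become sums of the nef line bundles $L(\sum h_\ell B_\ell)$ on orbit closures in $Y$. They are acyclic, and by \eqref{e:R} they have the same sections as before. Steps 2 and 3 are unchanged. So $K_a$ also computes the hypercohomology of the complexes $(\Omega^\bullet_{X_g}\otimes L,dw\wedge)$, with the grading used in Proposition \ref{p:cayley}.
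\end{remark}

\subsection{Proof of Proposition \ref{p:A}}\label{s:proofA}
Work in a truncation $\fX$, and write $y_j=\sum_hy_{j,h}t^h$. Let $\delta_{j,h}$ be the class of the divisor $\{y_{j,h}=0\}$ in the first local cohomology of $\Omega^1$. It is represented by $dy/y$ for any local equation $y$. It is closed, it has even total degree, and it is killed by $y$ and by $dy$.

For $\xi=(m,\nu)$, the formula
\[
\lc_\xi=u(0)\prod_j y_{j,\nu_j}^{m_j}
\]
defines a morphism to $\cT$ on the open set where all $y_{j,\nu_j}$ are nonzero. In this open set, $\fX_\xi$ is cut out by the $y_{j,h}$ with $h<\nu_j$, and $\lc_\xi$ restricts to the leading coefficient of $\gamma$. Send a form $\omega$ in the summand $\xi$ of $\mathcal D(S)$ to
\begin{equation}\label{e:gysin}
\lc_\xi^*(\omega)\cdot\prod_j\ \prod_{\nu_j^-\leq h<\nu_j}\delta_{j,h}.
\end{equation}
This is the pullback of $\omega$ to $\fX_\xi$, followed by the Gysin map. It is compatible with changes of truncation and with deck transformations. By \eqref{e:Wstratum}, it intertwines $d+d\cw_{v(\xi)}$ and $d+dW$. Theorem \ref{t:AS}(2), homotopy invariance and the Gysin isomorphism show that it is a quasi-isomorphism on each summand, with the stated effect on filtrations.

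It remains to compute the boundary map from $\xi$ to $\xi'=\xi+e_j$. It takes the polar part along $y=0$, where $y=y_{j,\nu_j}/y_{j,\nu_j+1}$. We have $\lc_\xi=\lc_{\xi'}\cdot y^{m_j}$, and therefore
\[
\lc_\xi^*(\cx^n\otimes\eta)=y^{\langle m_j,n\rangle}\Big(\lc_{\xi'}^*(\cx^n\otimes\eta)+\frac{dy}y\wedge\lc_{\xi'}^*(\cx^n\otimes\iota_{m_j}\eta)\Big).
\]
For $n\in\sigma_{v(\xi)}$ the exponent $\langle m_j,n\rangle$ is nonnegative, because the fans form a Clarke pair. If it is positive, there is no pole. If it is zero, the polar part is $\delta_{j,\nu_j}\cdot\lc_{\xi'}^*(\cx^n\otimes\iota_{m_j}\eta)$. Thus \eqref{e:gysin} carries the residue map of $\mathcal D(S)$ to the boundary map of $\mathcal C(S)$. \qed

\end{document}
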